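\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
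\newcommand{\uF}{\underline{F}}
\newcommand{\ufF}{\underline{\mathfrak{F}}}
\newcommand{\tz}{\tilde{z}}
\newcommand{\vnt}{\mathbin{\bar{\otimes}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
{\Large\textbf{Scaling Algebras and Superselection Sectors:\\[0.3\baselineskip]
Haag Dual Models for All Compact Metrizable Groups}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that Haag duality does not prevent superselection charges from disappearing at short distances. Given any compact metrizable group $G$ and any closed normal subgroup $N$, we construct a Poincar\'e covariant net on four-dimensional Minkowski space, with Haag duality and the split property, whose DHR sectors are exactly the classes of irreducible representations of $G$. Its scaling limit is unique and has exactly the sectors of $G/N$, and a sector is preserved if and only if it is trivial on $N$. This strengthens a theorem of D'Antoni and Morsella, in which $G$ is a Lie group, Haag duality fails, and only a subset of the sectors is identified. As a step in the construction, we obtain Haag dual nets with classical scaling limit.
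\end{abstract}

\section{Introduction}\label{sec:intro}
The scaling algebras of Buchholz and Verch~\cite{BV} attach to a net of local observables a family of new nets, its scaling limits, which describe its behaviour at arbitrarily small distances. By comparing the superselection sectors of a net with those of its scaling limits one can speak of confinement in terms of observables alone~\cite{Buc}. The comparison was made precise by D'Antoni, Morsella and Verch~\cite{DMV} through the notion of a \emph{preserved} sector. Roughly, a charge is preserved if it can be created in a region of radius $\lambda$ with an energy of order $\lambda^{-1}$.

Examples of sectors which are not preserved were given by D'Antoni and Morsella~\cite{DM}. For a compact Lie group $G$ and a closed normal subgroup $N$, they found a net with a set of DHR sectors labelled by the dual $\hat G$, of which only those trivial on $N$ are preserved. The disappearing charges are carried by the model of Lutz~\cite{Lutz}, based on an idea of Buchholz~\cite{BucPS}. In it, a generalized free field is differentiated more and more often as the localization region shrinks. Three questions are left open in~\cite{DM}. First, Lutz's net violates Haag duality, the assumption on which superselection theory rests, so duality might rule out the phenomenon altogether. Conti and Morsella~\cite[sec.~1]{CM} later observed that no Haag dual net with trivial scaling limit was known. Second, the full superselection structure of the models is not determined. Third, the method requires $G/N$ to be a Lie group, although every compact metrizable group is a gauge group, by a theorem of Doplicher and Piacitelli~\cite{DP}.

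In this paper we construct models which are free of all three limitations. For every compact metrizable $G$ and every closed normal subgroup $N$ we find, in four dimensions, a Poincar\'e covariant, Haag dual, split net whose set of DHR sectors is exactly $\hat G$. It has a unique scaling limit, again Haag dual and split, whose set of sectors is exactly $\widehat{G/N}$, and these are the preserved ones (theorem~\ref{thm:main}). The class of groups cannot be enlarged if the field net is to be split. In three dimensions we obtain the same conclusions, with translation covariance only, when $G/N$ is a Lie group (theorem~\ref{thm:three}).

As in~\cite{DM}, the field net is the tensor product of a net with classical scaling limit and a free field net. The difficulty is in the first factor, since passing to the dual of Lutz's net brings back the fields that had been removed. We start instead from massless fields with infinitely many components, of the kind used by Streater~\cite{Str} and by Longo, Morinelli and Rehren~\cite[sec.~7]{LMR}. We multiply their two-point function by an entire function of slow growth, as in Jaffe's strictly localizable fields~\cite{Jaf}. Such a weight makes localization expensive, but its complex zeros obstruct duality, as they do in Yngvason's examples~\cite{Yng}. To remove the obstruction we take two copies of the fields and glue them along the zeros, by analogy with the gluing of integral lattices into unimodular ones~\cite{CS}. The gluing connects very different helicities, and for this reason the vectors which restore duality are also expensive to localize.

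Section~\ref{sec:scaling} recalls the definitions. In section~\ref{sec:second} we reduce the problem to one-particle nets. The glued net is constructed in section~\ref{sec:glued}, with the help of two estimates proved in appendix~\ref{app}, and the models are assembled in section~\ref{sec:model}.

\section{Scaling algebras and preserved sectors}\label{sec:scaling}
We follow~\cite{DMV,DM}. The spacetime dimension is $d=3$ or $4$. We write $O_r$ for the double cone $|x^0|+|\boldsymbol{x}|<r$, and $S'$ for the interior of the spacelike complement of a set $S$. The symmetry group $\Gamma$ is either the covering of the proper orthochronous Poincar\'e group or the translation group.

A \emph{bosonic quantum field theory with gauge action} (QFTGA) $(\sF,U,V,\Omega)$ consists of an irreducible local net $\sF$ of von Neumann algebras over double cones, a positive energy representation $U$ of $\Gamma$ acting covariantly, a unique cyclic vacuum $\Omega$, and a representation $V$ of a compact group $G$. The latter commutes with $U$ and leaves $\Omega$ and each $\sF(O)$ invariant. We put $\alpha=\operatorname{Ad}U$ and $\omega=\scalar{\Omega}{\cdot\,\Omega}$, and denote the Hamiltonian by $H$. The observable net is $\sA(O)=\sF(O)^G$, with quasi-local algebra $\fA$.

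The net $\sF$ has the \emph{Reeh--Schlieder property} if $\Omega$ is cyclic for each $\sF(O)$. It is \emph{Haag dual} if $\sF(O)'$ is generated by the algebras of the double cones contained in $O'$. It is \emph{split} if there is a type I factor between $\sF(O)$ and $\sF(\tilde O)$ whenever $\overline{O}\subset\tilde O$. For $\sA$, these properties refer to the vacuum representation, on the space of $G$-invariant vectors. A \emph{DHR representation} of $\fA$ is one which, for every $O$, is equivalent to the vacuum representation on the observables localized in $O'$. A \emph{DHR sector} is a class of irreducible DHR representations. Neither covariance nor finite statistics is assumed.

The scaling algebra $\ufF(O)$ consists of the bounded functions $\lambda\mapsto\uF_\lambda\in\sF(\lambda O)$, $\lambda>0$, such that
\begin{equation}\label{eq:cont}
\lim_{x\to0}\sup_\lambda\norm{\alpha_{\lambda x}(\uF_\lambda)-\uF_\lambda}=0,\qquad
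\lim_{g\to e}\sup_\lambda\norm{V(g)\uF_\lambda V(g)^*-\uF_\lambda}=0.
\end{equation}
One may also require uniform continuity under Lorentz transformations; our proofs cover both conventions. A \emph{scaling limit state} is a state $\uF\mapsto\lim_\iota\omega(\uF_{\lambda_\iota})$, where $\lambda_\iota\to0$ is a net. We may take this net to be universal, so that limits along it exist in every compact space. If $\pi_0$ is the GNS representation, the scaling limit net is $\sF_0(O)=\pi_0(\ufF(O))''$. The same construction applied to $\sA$ gives $\sA_0$, and the scaling limit states of $\sA$ are the restrictions of those of $\sF$. The scaling limit is \emph{classical} if all the limit nets are trivial. It is a \emph{unique quantum scaling limit} if they are all isomorphic and non-abelian.

A \emph{multiplet} of class $v\in\hat G$ is a family of isometries $\psi_1,\dots,\psi_{\dim v}$ with $\sum_j\psi_j\psi_j^*=1$ and $V(g)\psi_iV(g)^*=\sum_j\psi_jv(g)_{ji}$. Suppose that every $\sF(O)$ contains multiplets of all classes. Then the endomorphisms $\sum_j\psi_j\cdot\psi_j^*$ define mutually distinct covariant DHR sectors, one for each $v\in\hat G$, and the defining representation of $\fA$ is a direct sum of these~\cite{DHR,DR}. The sector $v$ is \emph{preserved} in a scaling limit state if for each $O$ there are multiplets $\psi_j(\lambda)\in\sF(\lambda O)$ of class $v$ with the following property: for all $j$, $\varepsilon>0$ and $\tilde O\supset\overline O$, there are $\uF,\uF'\in\ufF(\tilde O)$ with
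\begin{equation}\label{eq:preserv}
\limsup_\iota\big(\norm{[\psi_j(\lambda_\iota)-\uF_{\lambda_\iota}]\Omega}
+\norm{[\psi_j(\lambda_\iota)-\uF'_{\lambda_\iota}]^*\Omega}\big)<\varepsilon .
\end{equation}

\section{Sectors and scaling limit of second quantized theories}\label{sec:second}
It is convenient to treat particles and antiparticles together. Let $u$ be a continuous unitary representation of $\Gamma$ on a separable Hilbert space $\fh$. We assume that the momentum $P$ has spectrum in $\overline V_+\cup-\overline V_+$ and that $\ker P_0=0$. For a complex subspace $K\subset\fh$ we put
\[
\sigma:=\operatorname{sgn}P_0,\qquad q(\xi,\eta):=\scalar{\xi}{\sigma\eta},\qquad
K':=\{\xi\in\fh: q(\xi,K)=0\}.
\]
The projection onto a closed subspace $K$ is written $[K]$, and $\norm{\cdot}_1$ is the trace norm.

\begin{definition}\label{def:net}
A \emph{dual one-particle net} assigns to each open $S\subset\bR^d$ a closed complex subspace $L(S)\subset\fh$, in such a way that:
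\begin{itemize}
\item[(a)] $u(\gamma)L(S)=L(\gamma S)$, $L(\bigcup_iS_i)=\bigvee_iL(S_i)$, and $L(\bR^d)=\fh$;
\item[(b)] $q(L(S_1),L(S_2))=0$ if $S_1$ and $S_2$ are spacelike separated;
\item[(c)] if $S$ is a double cone, or $S=O_r\cup(O_r+a)$ with $a=(0,\boldsymbol a)$ and $|\boldsymbol a|>2r$, then $L(S')'\subset L(\tilde S)$ for every open $\tilde S\supset\overline S$.
\end{itemize}
It is \emph{admissible} if, for all $r>0$,
\begin{equation}\label{eq:tau}
\tau_L(r):=\big\|(1+r|P_0|)^{-27}[L(O_r)]\big\|_1<\infty .
\end{equation}
A \emph{$G$-action} is a continuous unitary representation of $G$ on $\fh$ which commutes with $u$ and preserves each $L(S)$.
\end{definition}

The value $27$ is chosen for later use and is irrelevant in this section. Direct sums of dual one-particle nets are again such nets, and $\tau$ is additive under direct sums.

Equip $\fh$ with the complex structure $i\sigma$ and the scalar product $\operatorname{Re}\scalar{\cdot}{\cdot}+i\operatorname{Im}q$. Then $u$ has positive energy $|P_0|$. On the symmetric Fock space $\sH$ over this space, let $U$ and $V$ be the second quantizations of $u$ and of the $G$-action. Let $\sR(K)$ be generated by the Weyl operators $W(f)=\exp(a^*(f)-a(f))$, $f\in K$. By Araki's results~\cite{Ara}, $\sR(K)'=\sR(K')$, the map $\sR$ preserves intersections and joins of closed subspaces, and $\Omega$ is cyclic for $\sR(K)$ if $K+\sigma K$ is dense. We define
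\begin{equation}\label{eq:F}
\sF(O):=\sR(K(O)),\qquad K(O):=L(O')'=\bigcap_{\tilde O\supset\overline O}L(\tilde O).
\end{equation}
In the last equality one inclusion is (c). The other follows from (a) and (b), since each compact subset of $O'$ is spacelike to some $\tilde O\supset\overline O$.

\begin{proposition}\label{prop:standard}
Let $L$ be admissible, with a $G$-action such that $V$ contains each $v\in\hat G$ with infinite multiplicity. Then $(\sF,U,V,\Omega)$ is a bosonic QFTGA, and each $\sF(O)$ contains multiplets of all classes. Both $\sF$ and $\sA$ have the Reeh--Schlieder property and are Haag dual and split.
\end{proposition}

\begin{proof}
If a vector is orthogonal to $(1\pm\sigma)L(O)$, then by analyticity in the translations and by (a) it is orthogonal to $(1\pm\sigma)\fh$. This gives the Reeh--Schlieder property for $\sF$, and, by averaging over $G$, for $\sA$. Each double cone in $O'$ is a limit of translates whose closures lie in $O'$. Hence the spaces $K(\tilde O)$, $\tilde O\subset O'$, span $L(O')=K(O)'$, and $\sF$ is local and Haag dual. The other axioms of a QFTGA are clear.

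Let $\overline O\subset\tilde O$, and put $K_1=K(O)$, $K_2=K(\tilde O)'$. For some $\delta>0$ we have $q(K_2,e^{itP_0}K_1)=0$ when $|t|<\delta$. Choose an even probability density $\chi$ in the Schwartz class, with $\chi(0)>0$ and with Fourier transform supported in $(-\delta,\delta)$. The Fourier transform of $k(\nu):=\int_{-\nu}^{\nu}\chi$ is also supported there, so $q(K_2,k(P_0)K_1)=0$. Equivalently,
\[
[K_2][K_1]=[K_2]\big(1-k(|P_0|)\big)[K_1].
\]
On $(0,\infty)$ the function $1-k$ decreases rapidly and has values in $[0,1)$. Thus $(1-k(|P_0|))[K_1]$ is of trace class by~\eqref{eq:tau}. It strictly decreases the norm of each nonzero vector and is compact, so its norm is less than one.

Now consider the quasifree states $\omega(W(f_1+f_2))$ and $\omega(W(f_1))\omega(W(f_2))$ over $K_1\oplus K_2$. They induce equivalent norms, and the operators representing their two-point functions differ by a trace class operator. The square roots of these operators then differ by a Hilbert--Schmidt operator~\cite{PS}. These are the two conditions of Araki and Yamagami~\cite{AY} for quasi-equivalence. So $F\otimes F'\mapsto FF'$ extends to an isomorphism
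\begin{equation}\label{eq:split}
\sF(O)\vnt\sF(\tilde O)'\to\sF(O)\vee\sF(\tilde O)'.
\end{equation}
The two sides have the cyclic and separating vectors $\Omega\otimes\Omega$ and $\Omega$. The canonical unitary implementation of~\eqref{eq:split} therefore exists and intertwines $V\otimes V$ with $V$, as in~\cite{DL}. It maps $B(\sH)\otimes1$ onto a type I factor between $\sF(O)$ and $\sF(\tilde O)$, on which $G$ acts as it does on $B(\sH)$. Since $v\otimes V\cong V$ for each $v\in\hat G$, this factor contains multiplets of all classes.

Next let $\mathscr B$ be the von Neumann algebra generated by the $\sA(\tilde O)$, $\tilde O\subset O'$. Consider the linear span of the spaces $\mathscr B\psi_j$, where $\psi$ runs over the multiplets in $\sF(\tilde O)$. Two multiplets of one class in the same local algebra differ by the local observable $\sum_j\psi'_j\psi_j^*$. As $O'$ is connected, the span does not depend on $\tilde O\subset O'$. Each $G$-finite element of $\sF(\tilde O)$ lies in the span of the $\sA(\tilde O)\psi_j$. So our span is stable under right multiplication by all such elements, for all $\tilde O\subset O'$, and is $\sigma$-weakly dense in $\sF(O)'$. Averaging over $G$ gives $\mathscr B=(\sF(O)')^G$.

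The modular conjugation of $(\sF(O),\Omega)$ commutes with $V$, so it maps $\sA(O)$ onto $\mathscr B$. On the $G$-invariant vectors it restricts to the modular conjugation of $\sA(O)$. This proves Haag duality for $\sA$. Finally, restricting~\eqref{eq:split} to $\sA(O)\vnt(\sF(\tilde O)')^G$ gives the analogous isomorphism in the vacuum representation of $\sA$, and hence the split property.
\end{proof}

The next result is a version of Roberts' completeness criterion~\cite[sec.~3.4.5]{Rob}; see also~\cite{Mug,DP}. We include a proof because~(c) gives duality only up to an enlargement of the regions.

\begin{proposition}\label{prop:complete}
Under the same assumptions, every DHR representation of $\fA$ is a direct sum of the sectors $v\in\hat G$.
\end{proposition}

\begin{proof}
Fix $O=O_r$. For each $x$ the given representation is equivalent to a representation $\rho_x$ on the vacuum space which acts identically on the observables in $(O+x)'$. Choose unitaries $w_{yx}$ intertwining $\rho_x$ with $\rho_y$, such that $w_{zy}w_{yx}=w_{zx}$. By Haag duality, $w_{yx}$ belongs to the observable algebra of any double cone containing $O+x$ and $O+y$. We regard it as an operator on $\sH$.

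For a double cone $\tilde O$, the set of $x$ such that the closures of $O+x$ and $\tilde O$ are spacelike separated is the spacelike complement of a closed double cone, so it is open and connected. If $x$ and $y$ lie in it, subdividing a path from $x$ to $y$ expresses $w_{yx}$ as a product of observables localized in $\tilde O'$. Hence $w_{yx}$ commutes with $\sF(\tilde O)$.

Put $w_a=w_{a0}$ for $a=(0,\boldsymbol a)$. It follows first that, for $F\in\sF(\tilde O)$, the operator $\rho(F):=w_a^*Fw_a$ is independent of $a$ when $|\boldsymbol a|$ is large. This defines a locally normal representation $\rho$ of $\sF$, whose restriction to $\fA$ contains $\rho_0$. It follows also, by (a), that $w_a$ commutes with $\sR(L(S'))$, where $S=O\cup(O+a)$. Let $\sN$ be a type I factor between $\sF(O_{2r})$ and $\sF(O_{3r})$. Then (c) gives
\[
w_a\in\sN\vee\alpha_a(\sN).
\]
For $a$ and $b$ large and far apart, the factors $\sN$, $\alpha_a(\sN)$, $\alpha_b(\sN)$ commute and generate their tensor product. Therefore
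\[
\rho(\sN)\subset\big(\sN\vee\alpha_a(\sN)\big)\cap\big(\sN\vee\alpha_b(\sN)\big)=\sN .
\]
A normal unital endomorphism of $\sN$ is implemented by isometries $s_i\in\sN$ with $\sum_is_is_i^*=1$, so that $\rho(F)s_i=s_iF$ for $F\in\sN$. Then $w_as_i$ commutes with $\sN$, and thus belongs to $\alpha_a(\sN)$. For any local $F$ and large $|\boldsymbol a|$ we conclude that $\rho(F)s_i=w_a^*Fw_as_i=s_iF$. So $\rho_0$ is contained in a multiple of the defining representation of $\fA$.
\end{proof}

To compute scaling limits we use a simple form of the expansion of Buchholz and Wichmann~\cite{BW}.

\begin{lemma}\label{lem:nuclear}
Let $K\subset\fh$ be a closed subspace with $t:=\norm{e^{-\beta|P_0|}[K]}_1<1/4$. There are normal functionals $\varphi_k$ and vectors $\Phi_k$ such that, for $F\in\sR(K)$,
\[
e^{-\beta H}F\Omega=\omega(F)\Omega+\sum_k\varphi_k(F)\Phi_k,\qquad
\sum_k\norm{\varphi_k}\norm{\Phi_k}\le\frac{4t}{1-4t}.
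\]
\end{lemma}

\begin{proof}
For $f\in K$ write $e^{-\beta|P_0|}f=\sum_i\ell_i(f)e_i$, with unit vectors $e_i$ and real valued, real linear functionals $\ell_i$ such that $\sum_i\norm{\ell_i}\le2t$. Then
\[
e^{-\beta H}W(f)\Omega=\sum_{n\ge0}\sum_{i_1,\dots,i_n}
\omega(W(f))\,\ell_{i_1}(f)\cdots\ell_{i_n}(f)\,\frac{a^*(e_{i_1})\cdots a^*(e_{i_n})\Omega}{n!}.
\]
The last vector has norm at most $n!^{-1/2}$. There are vectors $g_i$ of norm $\norm{\ell_i}/2$ such that $\phi_i=a^*(g_i)+a(g_i)$ satisfies $[\phi_i,W(f)]=\ell_i(f)W(f)$. The coefficient above is thus the value at $W(f)$ of $\omega([\phi_{i_1},\dots[\phi_{i_n},\cdot\,]\dots])$. This is a sum of $2^n$ vector functionals, each of norm at most $n!^{1/2}\prod_j\norm{\ell_{i_j}}$. The terms of order $n$ therefore contribute at most $(4t)^n$. The expansion extends to $\sR(K)$ by linearity and normality.
\end{proof}

\begin{theorem}\label{thm:limit}
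Let $L_1$, $L_2$ be admissible nets with $G$-actions. Assume that $\tau_{L_1}(r)\to0$ as $r\to0$, and that $L_2$ is covariant under dilations commuting with $G$. Let $\sF=\sF_1\vnt\sF_2$ be the net defined by $L_1\oplus L_2$, and let $E=\omega\otimes\mathrm{id}$ be the conditional expectation onto $\sF_2$. Then
\begin{equation}\label{eq:decouple}
\lim_{\lambda\to0}\norm{[\uF_\lambda-E(\uF_\lambda)]\Omega}=0,\qquad \uF\in\ufF(O).
\end{equation}
For each scaling limit state there is a unitary equivalence $\sF_0\cong\sF_2$ which respects the vacuum and the actions of $\Gamma$ and $G$, and $\sA_0\cong\sF_2^G$.
\end{theorem}

\begin{proof}
Put $X_\lambda=\uF_\lambda-E(\uF_\lambda)$. The operator $e^{-\lambda\beta H}$ is the average of the time translations $e^{it\lambda H}$ against the Poisson kernel of width $\beta$. So~\eqref{eq:cont} implies
\begin{equation}\label{eq:poisson}
\lim_{\beta\to0}\sup_\lambda\norm{(1-e^{-\lambda\beta H})X_\lambda\Omega}=0 .
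\end{equation}
Fix $\beta$, and take $O_r\supset\overline O$. The trace norm of $e^{-\lambda\beta|P_0|}[K_1(\lambda O)]$ is at most a constant times $\tau_{L_1}(\lambda r)$. For small $\lambda$, lemma~\ref{lem:nuclear} gives
\[
(e^{-\lambda\beta H_1}\otimes1)X_\lambda\Omega=\sum_k\Phi_k\otimes(\varphi_k\otimes\mathrm{id})(\uF_\lambda)\Omega_2 .
\]
The slice map $\varphi_k\otimes\mathrm{id}$ has norm $\norm{\varphi_k}$, so this vector tends to zero with $\lambda$. Together with~\eqref{eq:poisson}, this proves~\eqref{eq:decouple}.

Let $\delta_\lambda$ be the dilations of $\sF_2$, and put $\tilde F_\lambda=\delta_\lambda^{-1}E(\uF_\lambda)\in\sF_2(O)$. As $\beta\to\infty$ we have $\norm{e^{-\beta|P_0|}[K_2(O)]}_1\to0$. By lemma~\ref{lem:nuclear}, the maps $F\mapsto1_{[0,\Lambda]}(H_2)F\Omega_2$ are therefore compact on $\sF_2(O)$. By the analogue of~\eqref{eq:poisson}, the vectors $\tilde F_\lambda\Omega_2$ lie in a compact set. Since $\Omega_2$ is separating, the weak limit
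\[
\pi(\uF):=\lim_\iota\tilde F_{\lambda_\iota}\in\sF_2(O)
\]
is a strong limit, as for the dilation invariant nets in~\cite{BV}. By~\eqref{eq:decouple}, $[E(\uF_\lambda\uF'_\lambda)-E(\uF_\lambda)E(\uF'_\lambda)]\Omega\to0$. Hence $\pi$ is a $*$-representation. It is covariant for $\Gamma$ and $G$, and $\omega\circ\pi$ is the given scaling limit state.

Each $F\in\sF_2(O)$ is the strong limit of its contractions about the centre of $O$. Smearing these over $\Gamma\times G$, we approximate $F$ by elements $F'\in\sF_2(O)$ on which $\Gamma\times G$ acts norm continuously. For such $F'$ the function $\lambda\mapsto\delta_\lambda(F')$ belongs to $\ufF(O)$, and $\pi$ maps it to $F'$. If $F$ is gauge invariant, so is this function. Thus $\pi$ is the GNS representation, and the limit nets are as stated.
\end{proof}

\section{A dual one-particle net which vanishes at small scales}\label{sec:glued}
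In this section $d=4$ and $\Gamma$ is the covering of the Poincar\'e group. Our aim is a nonzero admissible net with $\tau_L(r)\to0$ as $r\to0$. The letters $C$, $c$ denote constants which may change from line to line, and $\hat f(p)=\int f(x)e^{ipx}dx$.

We begin with the free massless fields of all integer helicities. Let
\[
X:=\{(z,\tz)\in\bC^2\times\bC^2:\tz=\pm\bar z\},
\]
with Lebesgue measure in $z$ on each half. Identify four-vectors with Hermitian matrices, so that $p_0$ is the trace. Then $p_{\alpha\beta}=z_\alpha\tz_\beta$ maps $X$ onto the two halves of the light cone, with their invariant measure. Let $\fk$ be the space of even functions in $L^2(X)$, with
\[
(u(g,x)\xi)(z,\tz)=e^{ipx}\xi(g^{-1}z,\bar g^{-1}\tz),\qquad g\in SL(2,\bC).
\]
A function has \emph{weight} $h\in\bZ$ if $\xi(e^{it}z,e^{-it}\tz)=e^{2iht}\xi(z,\tz)$. The functions of weight zero are the functions of $p$. Let $B(S)\subset\fk$ be the closed span of the functions $Q(z,\tz)\hat f(p)$, where $Q$ is an even polynomial and $f\in C_c^\infty(S)$. It decomposes according to weights as $B(S)=\bigoplus_hB_h(S)$.

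Duality of these fields for one double cone is due to Hislop~\cite{His}. The following proof covers two double cones as well.

\begin{lemma}\label{lem:free}
Each $B_h$ is a dilation covariant dual one-particle net.
\end{lemma}

\begin{proof}
Property (a) and dilation covariance are clear. For even polynomials $Q_1$, $Q_2$, the weight zero part of $\overline{Q}_1Q_2$ is, on $X$, a polynomial in $p$. So (b) follows from the vanishing of the Fourier transform of $\operatorname{sgn}(p_0)\delta(p^2)$ at spacelike points.

For (c), we may assume that $S$ is based on one or two balls in the plane $x^0=0$. We also assume $h\ge0$; otherwise exchange $z$ and $\tz$. For $g$ of weight zero, $\phi[g](x):=\int_X\operatorname{sgn}(p_0)e^{-ipx}g$ solves the wave equation. We say that $g$ is \emph{localized} in a closed ball $D$ if $\phi[g]$ has smooth Cauchy data supported in $D$. Equivalently, $g=\hat g_0(\boldsymbol p)+p_0\hat g_1(\boldsymbol p)$ with $g_0,g_1$ smooth and supported in $D$. Such a $g$ is entire, and it remains localized in $D$ when multiplied by a polynomial in $p$. Moreover $\hat fg$ is the Fourier transform of a test function supported in $\supp f+D$.

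Let $\xi\in B_h(S')'$. Smearing over translations and enlarging $S$ slightly, we may assume that $p_0^k\xi\in L^2$ for all $k$. For a multi-index $b$ with $|b|=2h$ we have $q(z^b\hat f,\xi)=\int\bar f\,\phi[\tz^b\xi]$, so the smooth solution $\phi[\tz^b\xi]$ vanishes on $S'$. Hence there is a unique decomposition $\tz^b\xi=\sum_D\Phi^D_b$ over the balls of $S$, with $\Phi_b^D$ localized in $D$. By uniqueness, the relations
\[
p_{11}\Phi^D_{b'+(0,1)}=p_{12}\Phi^D_{b'+(1,0)},\qquad |b'|=2h-1,
\]
which hold for the sum, hold for each $D$. They extend analytically from $X$ to $\bC^4$. So $\xi^D:=\Phi^D_b/\tz^b$ is independent of $b$. It is holomorphic for $\tz\ne0$, and hence entire by Hartogs' theorem. It has weight $h$ and is a Schwartz function on each half of $X$, and $\xi=\sum_D\xi^D$.

We may now suppose that $D$ is centred at the origin. For $|b|=2h$ the function $g_b:=\partial_z^b\xi^D$ has weight zero. Integration by parts shows that $\phi[g_b]$ is a combination of the $\phi[\Phi^D_{b''}]$, $|b''|=2h$, with coefficients polynomial in $x$. So $g_b$ is localized in $D$. Each monomial of $\xi^D$ has degree at least $2h$ in $z$, and for $h>0$ Taylor's formula gives
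\[
\xi^D=2h\sum_{|b|=2h}\frac{z^b}{b!}\int_0^1(1-t)^{2h-1}g_b(tp)\,dt .
\]
Here $g_b(tp)$ is uniformly bounded on $X$ and is localized in $tD\subset D$. Therefore $\hat f\xi^D\in B_h(\tilde S)$ when $f$ is supported near the origin; for $h=0$ this is immediate. Letting $f$ tend to the $\delta$-function proves (c).
\end{proof}

We shall use the coordinates $(z,\tz)=(\sqrt\nu\,\theta,\sqrt\nu\,\bar\theta)$, where $\nu=p_0\in\bR$ and $\theta\in S^3\subset\bC^2$. With the normalized measure on $S^3$, they identify $\fk$ with $L^2(\bR,|\nu|d\nu)\otimes L^2_{\rm even}(S^3)$. Let $\sP_l$ be the space of restrictions to $S^3$ of the polynomials in $\theta,\bar\theta$ homogeneous of degree $2l$. It contains only weights $|h|\le l$, and $\dim\sP_l\le10n^3$ if $l\le n$ and $n\ge1$.

Let $\sE_r\subset L^2(\bR,|\nu|d\nu)$ consist of the entire functions of exponential type at most $r$. By lemma~\ref{lem:entire}(i) with $R=0$, and rescaling, it is a closed subspace on which the Taylor coefficients are continuous. Since $|px|\le r|\nu|$ for $x\in O_r$, inspection of the generating vectors gives
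\begin{equation}\label{eq:taylor}
\xi\in B(O_r)\quad\Longrightarrow\quad
\xi\in\sE_r\otimes L^2(S^3)\ \text{ and }\ \partial_\nu^l\xi(0,\cdot)\in\sP_l\ \text{ for all } l.
\end{equation}

Next we add a multiplicity space. Let $\Pi$ be the principal series representation of $SL(2,\bC)$ on $\sV=L^2(\bC)$ given by
\[
\Big(\Pi\begin{pmatrix}a&b\\c&d\end{pmatrix}F\Big)(w)=|bw+d|^{-2}F\Big(\frac{aw+c}{bw+d}\Big).
\]
Under $SU(2)$ it splits as $\bigoplus_{j\ge0}\sV_j$, with $\sV_j$ irreducible of dimension $2j+1$. From now on $u$ denotes $u\otimes\Pi$ on $\fk\otimes\sV$. Then $\hat B(S):=B(S)\otimes\sV$ is a dual one-particle net.

For $z\in\bC^2$ let $n_z$ be the nilpotent matrix $x\mapsto(z_1x_2-z_2x_1)z$. It is quadratic in $z$, annihilates $z$, and satisfies $gn_zg^{-1}=n_{gz}$. Let $Z(z)$ be the closure of the operator
\[
\partial_t\Pi(e^{tn_z})\big|_{t=0}
\]
on the smooth vectors $\sV^\infty$, where $\partial_t$ is the holomorphic derivative in $t\in\bC$. We have $\Pi(g)Z(z)\Pi(g)^*=Z(gz)$ and $Z(0,1)=-\partial_w$. So $Z(z)$ is normal and injective for $z\ne0$. The operator $(Z\xi)(z,\tz):=Z(z)\xi(z,\tz)$ on $\fk\otimes\sV$ is normal and commutes with $u$.

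On $\sV^\infty$, $Z(z)$ is a homogeneous quadratic polynomial in $z$, and $Z(z)^*$ is one in $\tz$. Thus $Z$ and $Z^*$ preserve the span of the generating vectors $Q\hat f\otimes F$, $F\in\sV^\infty$, of $\hat B(S)$.

A Borel function of $Z$, or a matrix of such functions, will be called \emph{tame} if it is bounded by $Ce^{c|Z|^{1/8}}$ for some $C$, $c$. Tame operators commute with $u$ and $\sigma$, and preserve the dense domain $\sG:=\bigcap_c\operatorname{Dom}e^{c|Z|^{1/8}}$. Put
\begin{equation}\label{eq:M}
M_m:=1+\frac{Z^*Z}{m^{16}},\qquad M:=\prod_{m\ge1}M_m,\qquad Y_m:=\Big(\frac{Z}{m^8}\Big)^{2m^2+1}.
\end{equation}
These operators are tame; for $M$ see~\eqref{eq:growth}. Because $2m^2+1$ is odd,
\[
R_m:=M_m^{-1}(1+Y_m^*Y_m)
\]
is a \emph{polynomial} in $Z^*Z$. Finally, let $\sD(S)$ be the union of the spaces $\hat B(S_0)\cap\sG$ over the bounded open sets $S_0$ with $\overline S_0\subset S$.

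\begin{lemma}\label{lem:tame}
\textup{(i)} There is a $\delta$-sequence $\varphi_n\in C_c^\infty(\Gamma)$ such that $Tu(\varphi_n)$ is everywhere defined and bounded for every tame $T$.

\textup{(ii)} $\sD(S)$ is dense in $\hat B(S)$. It is invariant under $Z$, $Z^*$, and $M\prod_{m\in I}M_m^{-1}$ for each finite set $I$.
\end{lemma}

\begin{proof}
(i) Take functions $\varphi$ of Gevrey class $2$. Then $\norm{X_1\cdots X_k\varphi}_{L^1}\le C^{k+1}k!^2$ for $X_i$ in a fixed basis of right invariant vector fields. Let $\psi=u(\varphi)\eta$, where $\eta$ is a finite sum of products of test functions on $X\setminus\{0\}$ with vectors of $\sV^\infty$. Since $e^{tn_z}$ fixes $(z,\tz)$,
\[
\Pi(e^{tn_z})\psi(z,\tz)=(u(e^{tn_z})\psi)(z,\tz).
\]
Apply $\partial_t^k$ at $t=0$. The entries of $n_z$ are bounded by $|p_0|$, and so
\[
\norm{Z^k\psi}\le C^k\max_{X_1,\dots,X_k}\norm{P_0^k\,du(X_1)\cdots du(X_k)\psi}\le C^{k+1}(2k)!^2\norm{\eta}.
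\]
By H\"older's inequality, $\norm{|Z|^{k/8}\psi}\le C^{k+1}k!^{1/2}\norm\eta$. Summing the exponential series shows that $e^{c|Z|^{1/8}}u(\varphi)$ is bounded for every $c$.

(ii) Density follows from (i). Let $\overline S_0\subset S_1$, with $S_0$ bounded. For large $n$ the bounded operator $Zu(\varphi_n)$ maps the generating vectors of $\hat B(S_0)$, and hence all of $\hat B(S_0)$, into $\hat B(S_1)$. If $\eta\in\hat B(S_0)\cap\sG$, then $Z\eta=\lim_nZu(\varphi_n)\eta\in\hat B(S_1)$. The same holds for $Z^*$. Thus all polynomials in $Z$, $Z^*$ preserve $\sG\cap\bigcap_{S_1\supset\overline S_0}\hat B(S_1)$. The infinite products do so as well, because their partial products converge on $\sG$.
\end{proof}

We can now define the glued net. On $\fh:=(\fk\otimes\sV)\oplus(\fk\otimes\sV)$ put
\begin{equation}\label{eq:L}
T_0\binom{a}{b}:=M^{1/2}\binom ab,\qquad T_ma:=M^{1/2}M_m^{-1}\binom{a}{Y_ma}\quad(m\ge1),
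\end{equation}
and let $L(S)$ be the closed span of $T_0\sD(S)^2$ and of the $T_m\sD(S)$, $m\ge1$. The first space describes two fields whose two-point function carries the weight $M$. The space $T_m\sD(S)$ glues them along the zeros of $M_m$.

\begin{proposition}\label{prop:dual}
$L$ is a dual one-particle net.
\end{proposition}

\begin{proof}
(a) Covariance and isotony are clear. Let $S=\bigcup_iS_i$, and let $a\in\hat B(S_0)\cap\sG$ with $\overline S_0\subset S$ compact. Cover $\overline S_0$ by finitely many open sets, each with compact closure in some $S_i$. By the additivity of $\hat B$ and the boundedness of $T_mu(\varphi_n)$, we get $T_mu(\varphi_n)a\in\bigvee_iL(S_i)$ for large $n$. In the limit the same holds for $T_ma$, and likewise for $T_0$. By boundedness again, $L(\bR^4)$ contains $M^{1/2}u(\varphi_n)\fh\supset u(\varphi_n)\sG^2$ for all $n$, so it equals $\fh$.

(b) For distinct $k,m\ge1$ we have
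\begin{align*}
T_0^*T_0&=M,& T_0^*T_m&=MM_m^{-1}\binom{1}{Y_m},\\
T_m^*T_m&=MM_m^{-1}R_m,& T_k^*T_m&=MM_k^{-1}M_m^{-1}(1+Y_k^*Y_m).
\end{align*}
By lemma~\ref{lem:tame}(ii), all entries of these operators and of their adjoints preserve $\sD(S)$. Since $q(T_ka,T_mb)=q(a,T_k^*T_mb)$, locality follows from that of $\hat B$.

(c) Let $\eta\in L(S')'$. Replacing $\eta$ by $u(\varphi_n)\eta$ and enlarging $S$ slightly, we may assume $\eta\in\sG^2$. The components of $T_m^*\eta$, $m\ge0$, are $q$-orthogonal to $\sD(S')$. By (c) for $\hat B$, they belong to $\sD(\tilde S)$. Write $T_0^*\eta=(\xi_1,\xi_2)$, so that $T_m^*\eta=M_m^{-1}(\xi_1+Y_m^*\xi_2)$ for $m\ge1$. Comparing components, one checks that
\[
MM_m^{-1}\eta=T_0\binom{T_m^*\eta}{R_m\xi_2}-T_mY_m^*\xi_2 .
\]
The right hand side lies in $L(\tilde S)$. By partial fractions, $\prod_{m>k}M_m$ is a linear combination of the $MM_m^{-1}$ with $m\le k$. Hence $\prod_{m>k}M_m\,\eta\in L(\tilde S)$, and these vectors converge to $\eta$ as $k\to\infty$.
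\end{proof}

\begin{proposition}\label{prop:phase}
$L$ is admissible, and $\tau_L(r)\to0$ as $r\to0$. Moreover $\sum_h\tau_{B_h}(1)<\infty$.
\end{proposition}

\begin{proof}
In polar coordinates $Z=\nu Z(\theta)$. Let $\kappa$ be the modulus of $Z(\theta)$, regarded as an operator on $L^2_{\rm even}(S^3;\sV)$. The polar part of this operator is unitary, commutes with $\kappa$, and raises the weight by one. By the spectral theorem we can thus identify $L^2_{\rm even}(S^3;\sV)$ with $\ell^2(\bZ)\otimes L^2(\Xi)$, for a measure space $\Xi$, as follows. The index in $\bZ$ is the weight, $\kappa$ is a strictly positive function on $\Xi$, and $Z$ is $\nu\kappa$ times the shift.

Let $\eta=\sum_{m\ge0}T_ma_m$ be a finite sum of generating vectors of $L(O_r)$, and put
\begin{equation}\label{eq:xi}
\xi:=M^{1/2}\eta=Ma_0+\sum_{m\ge1}MM_m^{-1}\binom{a_m}{Y_ma_m}\in\sD(O_r)^2 .
\end{equation}
By~\eqref{eq:taylor}, for almost every $y\in\Xi$ this is an identity between entire functions of $\nu$, and the components $\xi_{i,h}(\cdot,y)$ vanish at $0$ to order at least $|h|$. At $\nu=\pm im^8/\kappa(y)$ only the $m$-th term of~\eqref{eq:xi} survives. At these points, therefore,
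\[
|\xi_{2,h+2m^2+1}(\nu,y)|=|\xi_{1,h}(\nu,y)|,\qquad h\in\bZ .
\]
So lemma~\ref{lem:entire}(ii) applies to $f(\nu,y):=r^{-1}\xi(\nu/r,y)$, with $R=(\kappa(y)/r)^{1/7}$. The integral appearing there is $\norm{\eta(\cdot,y)}^2$. Integrating over $y$, we obtain
\[
\norm{e^{(\kappa/r)^{1/7}}f(\nu)}\le Ce^{c|\nu|}\norm\eta,\qquad\nu\in\bC .
\]
Keep this $c$ fixed, let $\Lambda\ge1$, and write $f(\nu)=\sum_l\nu^lf_l$. Then $f_l\in\sP_l\otimes\sV\otimes\bC^2$, and Cauchy's estimate gives
\begin{equation}\label{eq:coeff}
\norm{e^{(\kappa/r)^{1/7}}f_l}\le Ce^{2c\Lambda}(2\Lambda)^{-l}\norm\eta .
\end{equation}

This bound is useful only where $\kappa$ is not too small. Put $n=\lceil(2c+2)\Lambda/\log2\rceil$ and $t=rn^7$, and let $Q_t(\theta)$ and $\gamma_j(t)$ be as in lemma~\ref{lem:principal}. Let $j_0\ge0$ be the least integer such that $10n^3\gamma_j(t)\le1/4$ for all $j\ge j_0$. That lemma gives
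\begin{equation}\label{eq:j0}
j_0\le C(1+r)n^{11},\qquad\text{and}\qquad j_0=0\ \text{ if $rn^{10}$ is small enough.}
\end{equation}
Let $l\le n$ and $\psi=\sum_ie_i\otimes F_i$, where $(e_i)$ is an orthonormal basis of $\sP_l$ and $F_i\in\bigoplus_{j\ge j_0}\sV_j$. By $SU(2)$ invariance, $\sum_i|e_i(\theta)|^2=\dim\sP_l$. Hence
\[
\norm{1_{[0,t]}(\kappa)\psi}^2\le10n^3\sum_i\int_{S^3}\norm{Q_t(\theta)F_i}^2d\theta\le\tfrac14\norm\psi^2 ,
\]
and consequently
\begin{equation}\label{eq:uncert}
\norm\psi\le2e^{-n}\norm{e^{(\kappa/r)^{1/7}}\psi}.
\end{equation}

Now require that $f_0,\dots,f_n$ have no components in the spaces $\sV_j$ with $j<j_0$. The number of linear conditions thus imposed on $\eta$ is at most
\[
20(n+1)n^3j_0^2\le C(1+r)^2\Lambda^{26}.
\]
For such $\eta$, we use~\eqref{eq:coeff} for all $l$ and~\eqref{eq:uncert} for $l\le n$, and find
\[
\norm{f(\nu)}\le Ce^{2c\Lambda}2^{-n}\norm\eta\le Ce^{-2\Lambda}\norm\eta,\qquad|\nu|\le\Lambda .
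\]
Since $M\ge1$, the part of $\eta$ with $r|P_0|\le\Lambda$ has norm at most $C\Lambda e^{-2\Lambda}\norm\eta$. It follows that
\[
\norm{(1+r|P_0|)^{-27}\eta}\le C\Lambda^{-27}\norm\eta .
\]
By density and the min-max principle, the singular values $s_k(r)$ of $(1+r|P_0|)^{-27}[L(O_r)]$ satisfy
\[
s_k(r)\le C\big((1+r)^2/k\big)^{27/26}.
\]
So $\tau_L(r)$ is finite. For fixed $\Lambda$ and small $r$ we have $j_0=0$ by~\eqref{eq:j0}. Then no condition is imposed, and $s_1(r)\le C\Lambda^{-27}$. Thus $s_1(r)\to0$, and $\tau_L(r)\to0$ by dominated convergence.

For $\xi\in B(O_1)$, lemma~\ref{lem:entire}(i) with $R=0$ gives $\norm{\xi(\nu)}\le Ce^{3|\nu|}\norm\xi$. We argue in the same way, now requiring the Taylor coefficients up to order $n$ to vanish. This takes at most $C\Lambda^4$ conditions, so $\sum_h\tau_{B_h}(1)=\tau_B(1)$ is finite.
\end{proof}

\section{A class of Haag dual models with non-preserved sectors}\label{sec:model}
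We now combine copies of $L$, which carry all the charges, with free fields, which carry those that are to be preserved. An infinite family of massless scalar fields is not admissible, so we use fields of growing helicity instead. The split property for a single such field was proved in~\cite{LMPR}.

\begin{theorem}\label{thm:main}
Let $G$ be a compact metrizable group and $N\subset G$ a closed normal subgroup. There is a Poincar\'e covariant bosonic QFTGA $(\sF,U,V,\Omega)$ on four-dimensional Minkowski space, with gauge group $G$ and observable net $\sA=\sF^G$, such that:
\begin{itemize}
\item[(i)] $\sF$ and $\sA$ have the Reeh--Schlieder property and are Haag dual and split;
\item[(ii)] the set of all DHR sectors of $\sA$ is $\hat G$, and each DHR representation is a direct sum of irreducible ones;
\item[(iii)] $\sA$ has a unique quantum scaling limit $\sA_0$, which is dilation covariant, Haag dual and split;
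\item[(iv)] a sector $v\in\hat G$ is preserved in every scaling limit state if $v$ is trivial on $N$, and in none otherwise;
\item[(v)] the set of all DHR sectors of $\sA_0$ is $\widehat{G/N}$.
\end{itemize}
\end{theorem}

\begin{proof}
Enumerate $\hat G$ as $v_1,v_2,\dots$, with dimensions $d_n$. For $\varepsilon>0$ the net $L^\varepsilon(S):=L(\varepsilon S)$, with the representation $(g,x)\mapsto u(g,\varepsilon x)$, is admissible, and $\tau_{L^\varepsilon}(r)=\tau_L(\varepsilon r)$. By proposition~\ref{prop:phase} we can choose $\varepsilon_n>0$ and $h_n\in\bZ$ with
\[
d_n\sup_{r\le n}\tau_L(\varepsilon_nr)\le2^{-n},\qquad d_n\tau_{B_{h_n}}(1)\le2^{-n}.
\]
Let $G$ act on $\bC^{d_n}$ through $v_n$, and put
\begin{equation}\label{eq:model}
L_1:=\bigoplus_nL^{\varepsilon_n}\otimes\bC^{d_n},\qquad
L_2:=\bigoplus_{n:\ N\subset\ker v_n}B_{h_n}\otimes\bC^{d_n}.
\end{equation}
Then $L_1$ is admissible and $\tau_{L_1}(r)\to0$ as $r\to0$. The net $L_2$ is dilation covariant, so $\tau_{L_2}$ is constant and $L_2$ is admissible. It is nonzero, because the trivial representation occurs in the sum. Let $\sF=\sF_1\vnt\sF_2$ be the net defined by $L_1\oplus L_2$.

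Propositions~\ref{prop:standard} and~\ref{prop:complete} give (i) and (ii). By theorem~\ref{thm:limit}, each scaling limit of $\sA$ is isomorphic to $\sF_2^{G/N}$. The same two propositions, applied to $L_2$ and $G/N$, then give (iii) and (v).

Suppose that $v$ is trivial on $N$. Take a multiplet $\psi_j\in\sF_2(O)$ of class $v$, and put $\psi_j(\lambda)=\delta_\lambda(\psi_j)$. Let $F$ be obtained by smearing $\psi_j$ over a small neighbourhood of the identity of $\Gamma$, and put $\uF_\lambda=\uF'_\lambda=\delta_\lambda(F)$. This function belongs to $\ufF(\tilde O)$. The expression in~\eqref{eq:preserv} is independent of $\lambda$, and it tends to zero as the neighbourhood shrinks. So $v$ is preserved.

Suppose instead that $v$ is not trivial on $N$. Since $N$ is normal and $v$ is irreducible, $v$ has no nonzero $N$-invariant vectors. For any multiplets of class $v$, the unit vectors $\psi_j(\lambda)\Omega$ are then orthogonal to the $N$-invariant vectors $E(\uF_\lambda)\Omega$. By~\eqref{eq:decouple},
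\[
\liminf_{\lambda\to0}\norm{[\psi_j(\lambda)-\uF_\lambda]\Omega}\ge1
\]
for every $\uF\in\ufF(\tilde O)$. So $v$ is not preserved in any scaling limit state.
\end{proof}

\begin{Remark}
By~\eqref{eq:F}, the limit net coincides with its outer regularization, which is the net considered in~\cite{DM}. The group $G$ acts diagonally on $\sF_1\vnt\sF_2$, so no decomposition of $G$ as a product is needed. Metrizability is necessary for (i) and (ii) together: a split field net with the Reeh--Schlieder property acts on a separable space~\cite{DL}, and $G$ is faithfully represented there.
\end{Remark}

Taking $L_2=0$ in the proof, we obtain the examples missing in~\cite{CM}.

\begin{corollary}\label{cor:classical}
For each compact metrizable group $G$ there is a Poincar\'e covariant bosonic QFTGA in four dimensions which satisfies \textup{(i)} and \textup{(ii)} of theorem~\ref{thm:main} and has a classical scaling limit. No sector other than the vacuum is preserved.
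\end{corollary}

The construction becomes simpler if Lorentz covariance is not required, and it then works in three dimensions as well.

\begin{theorem}\label{thm:three}
Let $G$ be compact metrizable, and let $N$ be a closed normal subgroup such that $G/N$ is a Lie group. Then there is a translation covariant bosonic QFTGA in three dimensions with properties \textup{(i)--(v)} of theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
We list the changes to section~\ref{sec:glued}. Take $\fk=L^2(\bR\times S^1,d\nu\,d\theta)$ and $p=\nu(1,\cos\theta,\sin\theta)$. Let $B(S)$ be the closed span of the $\hat f(p)$, $f\in C_c^\infty(S)$. This is the net of the complex scalar field, and the case $h=0$ of the proof of lemma~\ref{lem:free} applies to it.

Put $\sV=\bC$ and $Z=p_1+ip_2=\nu e^{i\theta}$. Both $Z$ and $Z^*$ are derivatives in position space, and lemma~\ref{lem:tame} holds with Gevrey functions on $\bR^3$. The definitions~\eqref{eq:M}, \eqref{eq:L} and the proof of proposition~\ref{prop:dual} are unchanged.

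The weight is now the Fourier index in $\theta$, $\sP_l$ consists of the trigonometric polynomials of degree at most $l$, and $\kappa=1$. Lemma~\ref{lem:entire} holds with $d\nu$ in place of $|\nu|d\nu$, so we again have~\eqref{eq:taylor} and~\eqref{eq:coeff}. If $rn^7\le1$, inequality~\eqref{eq:uncert} holds for all $\psi$. Otherwise we require $f_0=\dots=f_n=0$, which takes at most $C\Lambda^2$ conditions. As before, $L$ and $B$ are admissible and $\tau_L(r)\to0$.

Define $L_1$ by~\eqref{eq:model}, and let $L_2=B\otimes\bC^k$, where $\bC^k\ne0$ carries a faithful representation of $G/N$. This representation and its conjugate occur with infinite multiplicity in the one-particle space. So the Fock space of $L_2$ contains each element of $\widehat{G/N}$ with infinite multiplicity, and the proof of theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusions and outlook}
In the framework of~\cite{DMV}, a closed normal subgroup of the gauge group acts trivially in the scaling limit. We have shown that Haag duality, the split property, Poincar\'e covariance and uniqueness of the scaling limit, taken together, place no restriction on this subgroup. This confirms the expectation expressed in~\cite{DM} that duality does not exclude non-preserved charges. Duality requires that enough operators be localized in each small region, but it does not bound the energy which they transfer.

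The models have two limitations. They have no mass gap. Also, the particles of the four-dimensional net $\sF_1$ have infinite spin, since the generator $Z(z)$ of the null rotations is injective. By~\cite{LMR}, this net therefore does not have the Bisognano--Wichmann property. We do not know whether Haag duality together with that property forces all DHR sectors to be preserved. In three dimensions we have obtained neither Lorentz covariance nor quotients $G/N$ which are not Lie groups.

\appendix
\section{Some estimates on entire functions and on the principal series}\label{app}
We prove here the two estimates used in proposition~\ref{prop:phase}. Put $\mu(t)=\prod_{m\ge1}(1+t^2/m^{16})$, so that $M=\mu(|Z|)$. For $t\ge0$,
\begin{equation}\label{eq:growth}
\tfrac12\log\mu(t)\le\sum_{m\ge1}\log\Big(1+\frac t{m^8}\Big)\le\int_0^\infty\log\Big(1+\frac t{x^8}\Big)dx=\frac{\pi t^{1/8}}{\sin(\pi/8)}\le9t^{1/8}.
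\end{equation}

\begin{lemma}\label{lem:entire}
There are absolute constants $C$, $c$ with the following property. Let $R\ge0$, let $\mathscr K$ be a Hilbert space, and let $f\in\sE_1\otimes\mathscr K$ satisfy
\[
\int_\bR\frac{\norm{f(\nu)}^2}{\mu(R^7\nu)}\,|\nu|\,d\nu\le1 .
\]
\begin{itemize}
\item[(i)] Then $\norm{f(\nu)}\le Ce^{3|\nu|+8R}$ for all $\nu\in\bC$.
\item[(ii)] Assume also that $R>0$, that $\mathscr K=\bC^2\otimes\ell^2(\bZ)$, that each component $f_{i,h}$ vanishes at $0$ to order at least $|h|$, and that
\begin{equation}\label{eq:glue}
|f_{2,h+2m^2+1}(b)|=|f_{1,h}(b)|\qquad\text{for } b=\pm im^8/R^7,\ m\ge1,\ h\in\bZ .
\end{equation}
Then $\norm{f(\nu)}\le Ce^{c|\nu|-R}$ for all $\nu\in\bC$.
\end{itemize}
The same holds if $|\nu|d\nu$ is replaced by $d\nu$, here and in the definition of $\sE_1$.
\end{lemma}

\begin{proof}
(i) Put $e(\nu)=\prod_m(1-iR^7\nu/m^8)$. Then $|e(\nu)|^2=\mu(R^7\nu)$ on $\bR$, and $|e|\ge1$ in the upper half plane. By~\eqref{eq:growth} and the inequality of the means,
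\[
\log|e(\nu)|\le9(R^7|\nu|)^{1/8}\le8R+2|\nu| .
\]
By the Paley--Wiener theorem, the function
\[
g(\nu):=\frac{\nu\exp(i\nu)f(\nu)}{(\nu+i)e(\nu)}
\]
belongs to the Hardy space $H^2$ of the upper half plane. On $\bR$ we have $\nu^2/(1+\nu^2)\le\min\{1,|\nu|\}$, so the integral of $\norm g^2$ over each horizontal line is at most one. For $|\nu|\ge1$ and $\operatorname{Im}\nu\ge0$ we have $\norm{f(\nu)}\le2e^{3|\nu|+8R}\norm{g(\nu)}$. The lower half plane is symmetric. The mean value inequality on discs of radius one now proves the bound for $|\nu|\ge2$, and the maximum principle proves it for $|\nu|\le2$.

(ii) By (i), it suffices to consider large $R$. Since $\int_0^1\log x^{16}dx=-16$, we can fix $\delta\in(0,1)$ with $\int_\delta^1\log(\delta^2+x^{16})dx<-15$. Let $I$ be the set of the points $\pm im^8/R^7$ with $\delta R<m\le R$. It has at most $2R$ elements. They lie in the disc $|b|\le R$, and their mutual distances are at least $\delta^7$.

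We first show that $f$ is very small on $I$. Let $b=\pm im^8/R^7\in I$, and let $f^>$ be the part of $f$ with $|h|>m^2$. If $|h|\le m^2$, then $|h\pm(2m^2+1)|>m^2$. So~\eqref{eq:glue} gives $\norm{f(b)}\le\sqrt2\norm{f^>(b)}$. The function $f^>$ vanishes at $0$ to order greater than $m^2$, and by (i) it is bounded by $Ce^{14R}$ on $|\nu|=2R$. The Schwarz lemma yields
\begin{equation}\label{eq:nodes}
\norm{f(b)}\le C\,2^{-\delta^2R^2}e^{14R},\qquad b\in I .
\end{equation}

Next put $\Delta(\nu)=\prod_{b\in I}\big((\nu-b)/R\big)$. On $|\nu|=2R$ we have $|\Delta|\ge1$. For $|\nu|\le\delta R$ and large $R$, comparison of a Riemann sum with its integral gives
\[
\log|\Delta(\nu)|\le\sum_{\delta R<m\le R}\log\big(\delta^2+(m/R)^{16}\big)\le-15R .
\]
For these $\nu$ we use Hermite's interpolation formula,
\[
f(\nu)=\sum_{b\in I}f(b)\prod_{b'\in I\setminus\{b\}}\frac{\nu-b'}{b-b'}
+\frac1{2\pi i}\oint_{|w|=2R}\frac{\Delta(\nu)f(w)}{\Delta(w)(w-\nu)}\,dw .
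\]
The integral is bounded by $Ce^{14R-15R}$. Each product is bounded by $(2R/\delta^7)^{2R}$, so by~\eqref{eq:nodes} the sum is at most $e^{-R}$ for large $R$. Thus $\norm{f(\nu)}\le Ce^{-R}$ for $|\nu|\le\delta R$. For $|\nu|\ge\delta R$ the claim follows from (i), with $c=3+9/\delta$.
\end{proof}

\begin{lemma}\label{lem:principal}
For $t>0$ let $Q_t(\theta)$ be the spectral projection of $|Z(\theta)|$ for the interval $[0,t]$. The operator $\int_{S^3}Q_t(\theta)d\theta$ acts on each $\sV_j$ as a scalar $\gamma_j(t)$. With an absolute constant $C$,
\[
\gamma_j(t)\le Ct\quad(j\ge0),\qquad \gamma_j(t)\le C\Big(\frac{1+t}{j}\Big)^{4/5}\quad(j\ge1).
\]
\end{lemma}

\begin{proof}
The integral is the $SU(2)$ average of the Fourier multiplier $Q=1_{[0,t]}(|\partial_w|)$. By Schur's lemma it is a scalar on each $\sV_j$, equal to the mean of $\norm{QF_k}^2$ over an orthonormal basis $(F_k)$ of $\sV_j$. We can take $F_k=(1+|w|^2)^{-1}y_k$, where the $y_k$ are the spherical harmonics of degree $j$ in the stereographic coordinate $w$. They satisfy
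\[
(1+|w|^2)^2\partial\bar\partial y_k=-j(j+1)y_k,\qquad\sum_k|y_k|^2=\frac{2j+1}{\pi}.
\]
Fix a smooth function $0\le\chi_1\le1$, equal to $1$ for $|w|\le1$ and to $0$ for $|w|\ge2$. For $s\ge1$ put $\chi(w)=\chi_1(w/s)$. By the second identity, the mean of $\norm{(1-\chi)F_k}^2$ is at most $s^{-2}$.

The Hilbert--Schmidt norm of $Q\chi$ is at most $Cts$. So $\gamma_j(t)\le C(s^{-2}+t^2s^2)$, and $s=t^{-1/2}$ gives the first bound when $t\le1$.

For $j\ge1$ put $b=(1+|w|^2)\chi$. The first identity gives
\[
-j(j+1)\chi F_k=\partial\bar\partial(by_k)-\partial(y_k\bar\partial b)-\bar\partial(y_k\partial b)+y_k\partial\bar\partial b .
\]
The function $b$ and its first two derivatives are bounded by $Cs^2$, and the $L^2$ norm of $y_k$ on $\supp b$ is at most $1+4s^2$. Since $\norm{Q\partial},\norm{Q\bar\partial}\le t$, we obtain $\norm{Q\chi F_k}\le Cs^4(1+t)^2/j^2$. Therefore
\[
\gamma_j(t)\le C\big(s^{-2}+s^8(1+t)^4/j^4\big),
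\]
and $s=(j/(1+t))^{2/5}$ gives the second bound when $j\ge1+t$. In the remaining cases both bounds follow from $\gamma_j(t)\le1$.
\end{proof}

\end{document}
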